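\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\G}{\mathcal{G}}
\newenvironment{pf}{\noindent\textbf{Proof.}\hspace{0.4cm}}{\hspace{0.4cm}\textbf{QED}\vspace{0.2cm}}
\newcommand{\named}[2]{\vspace{0.2cm}\noindent\textbf{#1}\hspace{0.2cm}\emph{#2}\vspace{0.2cm}}

\begin{document}

\title{{\LARGE \textbf{Infinite Inhomogeneous Newtonian Cosmologies:
Exact Closure and Well-Posedness of the Navier-Stokes-Poisson Equations}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Navier-Stokes-Poisson equations in kinematic quantities are closed for
infinite inhomogeneous universes without any change of Newtonian gravity. The
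initial value problem is proved to be well-posed for dust and barotropic fluids,
with vorticity, for data which need be neither periodic nor decaying. The data
must satisfy a summability condition over large scales, and the mean tidal force
tensor is prescribed. The summability condition is shown to be sharp. An exact
evolution equation for the tidal force tensor and the exact averaged equations
are derived. Small perturbations of ever-expanding Friedmann universes with
$\Lambda>0$, or open with $\Lambda=0$, are shown to exist for all future time.
\end{abstract}

\section{Introduction}

To average an inhomogeneous Newtonian universe one needs a system of equations
which determines its evolution. Zalaletdinov \cite{Zala} analyzed the
Navier-Stokes-Poisson equations written for the expansion, shear and vorticity
of a fluid filling all space. He concluded that their initial value problem is
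not well-posed, and that they must be closed by an extra evolution equation for
the tidal force tensor, which generalizes Newtonian gravity. The rigorous
existence theory avoids this difficulty by taking the inhomogeneities to be
periodic or localized. The present paper removes that restriction. It shows that
five functions of time are all that is missing from the system for a large class
of infinite universes, and it finds the threshold at which this class ends.

The paper is arranged as follows. Section 2 recalls the equations and the known
results. Section 3 formulates the hypothesis of large-scale homogeneity and the
boundary condition. Section 4 estimates the gravitational field of displaced
matter. The main result, Theorem \ref{main} on existence and uniqueness, is
proved in Section 5. Section 6 derives the exact evolution equation for the tidal
force tensor and the averaged equations, and shows that a local evolution
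equation can only remove solutions. Section 7 proves that the hypothesis is
sharp. Section 8 treats ever-expanding universes.

The following conventions are used. Space is $E^{3}$ with Cartesian coordinates,
$(\nabla f)_{ij}=f_{i,j}$, $I$ is the unit matrix, and $d/dt$ is the material
derivative. A dot denotes the time derivative of a function of time and of
particle labels. The density $\rho$ is represented by $\mu=4\pi G\rho$, the
cosmological constant is $\Lambda$, and $\Gamma(x)=-1/(4\pi|x|)$. The Lipschitz
constant of $f$ is $\Lip f$. The uniformly local Sobolev norms are
$\|f\|_{s}=\sup_{y}\|f\|_{H^{s}(B(y,1))}$. Constants $C$ may change from line to
line, but never depend on the centre or the radius of an averaging region.

\section{The Navier-Stokes-Poisson Equations}

The fluid is either dust, $p=0$, or has a smooth equation of state with
$c^{2}=p'(\rho)>0$ for $\rho>0$. There is no viscosity, so that the equations,
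named here as in \cite{Zala}, are the Euler-Poisson equations
\begin{equation}
\mu_{,t}+\dv(\mu u)=0,\qquad \frac{du}{dt}=-g-w,\qquad g=\nabla\phi,\qquad
\dv g=\mu-\Lambda,  \label{nsp}
\end{equation}
where $w=c^{2}\nabla\ln\mu$. The tidal force tensor is
$E=\nabla g-\frac13(\mu-\Lambda)I$. The evolution equations for the expansion,
shear and vorticity \cite{Elli,Zala} are the trace, the symmetric trace-free part
and the antisymmetric part of
\begin{equation}
\frac{dM}{dt}+M^{2}+E+\tfrac13(\mu-\Lambda)I+\nabla w=0,\qquad M=\nabla u .
\label{kin}
\end{equation}
By the \emph{kinematic system} we mean (\ref{kin}) and the equation of
continuity, with $E$ an unknown symmetric trace-free tensor. It is equivalent to
(\ref{nsp}), compare \cite{EB}. Indeed, $dM/dt+M^{2}=\nabla(du/dt)$, so
(\ref{kin}) says that the field $g=-du/dt-w$ has a symmetric gradient with trace
$\mu-\Lambda$. The constraints and integrability conditions of \cite{Zala} then
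hold identically, since $M$ and $\nabla g$ are gradients.

\named{The regular Newtonian universes}{A classical solution of (\ref{nsp}) on
$[0,\tau]\times E^{3}$ is regular if all spatial derivatives of $u,g,\mu$ are
continuous, and if $\nabla u$, $\nabla g$ and $\ln\mu$ are bounded together with
all their spatial derivatives. Regular initial data $(u_{0},g_{0})$, with $g_0$ a
gradient and $\mu_{0}=\dv g_{0}+\Lambda$, are defined in the same way.}

The equations are invariant under the translations $x\to x-D(t)$ of the
Kinematical group. We fix this freedom by passing to the frame of a freely
falling test particle which starts at the origin with the velocity of the fluid.
Thus $u_{0}(0)=0$ and $g(t,0)=0$.

For periodic inhomogeneities, local existence was proved by Brauer \cite{Brau}
and by Brauer, Rendall and Reula \cite{BRR}. In \cite{BRR} the shear of the
background is a free function of time, and global existence is proved for small
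data when $\Lambda>0$. Liu and Oliynyk \cite{LO} obtained global solutions on
$E^{3}$ for localized perturbations of an isothermal fluid with $\Lambda>0$. For
isolated bodies see \cite{BK} and references therein. The gravitational force in
an infinite distribution of matter has been studied in \cite{Kies,GJMS}, and
incompressible flows with velocities growing more slowly than $|x|^{1/2}$ in
\cite{CK}. We know of no earlier well-posedness theorem for (\ref{nsp}) with
inhomogeneities which are neither periodic nor localized.

\section{The Large-Scale Homogeneity Hypothesis}

A homogeneous universe has affine fields $u$ and $g$. We measure the deviation of
a vector field $f$ from affine fields, at the place $x$ and the scale $r$, by a
weighted form of the numbers of Dorronsoro and Jones \cite{Dorr,Jone}:
\begin{gather*}
\|f\|_{x,r}=\frac1r\left(\int\frac{|f(x+rz)|^{2}}{(1+|z|)^{6}}\,d^3z\right)^{1/2},
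\qquad \beta_{f}(x,r)=\inf_{\ell\ \mathrm{affine}}\|f-\ell\|_{x,r},\\
N(f)=\sup_{x}\sum_{j\geq0}\beta_{f}(x,2^{j}).
\end{gather*}
A field is \emph{admissible} if $\|f\|_{x,r}$ is finite for one, and hence for
all, $(x,r)$. Clearly $\beta_{f}\leq C\Lip f$ and
$\beta_{f}\leq Cr^{-1}\sup|f|$.

Fix a smooth radial function $\chi\geq0$ of integral one, supported in
$\frac12<|z|<1$. Put $\chi_{r}=r^{-3}\chi(\cdot/r)$ and
$\av{F}_{x,r}=(\chi_{r}*F)(x)$. The map
\[
\Pi_{x,r}f(y)=\av{f}_{x,r}+\av{\nabla f}_{x,r}(y-x)
\]
is a projection onto affine fields which is bounded in $\|\cdot\|_{x,r}$. Hence
$\|f-\Pi_{x,r}f\|_{x,r}\leq C\beta_{f}(x,r)$. Similarly,
\begin{equation}
|\av{\nabla f}_{x',r'}-\av{\nabla f}_{x,r}|\leq C\beta_{f}(x,r)\qquad
\text{if }|x'-x|\leq r\leq r'\leq2r,  \label{slope}
\end{equation}
since the difference is a bounded linear functional of $f$ which vanishes on
affine fields. If $N(f)<\infty$, the \emph{mean gradient}
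$\av{\nabla f}=\lim_{r\to\infty}\av{\nabla f}_{x,r}$ therefore exists and is
independent of $x$. It differs from $\av{\nabla f}_{x,r}$ by at most $CN(f)$ for
$r\geq1$.

\named{The large-scale homogeneity hypothesis}{The initial data satisfy}
\begin{equation}
N(u_{0})+N(g_{0})<\infty .  \label{hyp}
\end{equation}

\named{The averaged Heckmann-Sch\"ucking boundary condition}{For a prescribed
continuous symmetric trace-free tensor $E_{\infty}(t)$,}
\begin{equation}
\av{E}(t)=E_{\infty}(t).  \label{hs}
\end{equation}

The pointwise condition $E\to E_{\infty}(t)$ of \cite{HS,ED} implies (\ref{hs}),
but it excludes most universes with structure everywhere. To see what (\ref{hyp})
allows, note that
\begin{equation}
|f|\leq\varrho,\quad|\nabla f|\leq1,\quad|\nabla^{2}f|\leq\varrho^{-1}
\quad\Longrightarrow\quad
\beta_{f}(x,r)\leq C\min(r/\varrho,\varrho/r)^{1/2}.  \label{bump}
\end{equation}
For $r\geq\varrho$ take $\ell=0$. For $r\leq\varrho$ take the Taylor polynomial
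at $x$, whose error at distance $d$ is at most $C\min(d^{2}/\varrho,d)$. The
hypothesis holds if $u_{0}$ and $g_{0}$ are affine fields plus finite sums of
fields of the following kinds, of any size.

(i) Fields with $|f(x)-f(y)|\leq C(1+|x-y|)^{\alpha}$, $\alpha<1$. Here
$\beta_{f}\leq Cr^{\alpha-1}$. All bounded fields, periodic or not, are included.

(ii) Almost periodic fields $\sum c_{n}(e^{iq_{n}\cdot x}-1)$ with
$\sum|c_{n}||q_{n}|<\infty$, by (\ref{bump}). The wave vectors may accumulate at
zero, and no Diophantine condition is needed.

(iii) Hierarchies $\sum_{n\geq0}2^{n}f(2^{-n}(x-x_{n}))$ with
$f\in C_{c}^{\infty}(B(0,1))$ and $|x_{n}|=4^{n+1}$. They contain structures of
fixed density contrast and unbounded size. By (\ref{bump}), and by taking
$\ell=0$ far from $x_n$, the $n$th term contributes at most
$C(1+2^{-n}|x-x_{n}|)^{-5/2}$ to $\sum_{j}\beta(x,2^{j})$. These numbers have a
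bounded sum.

\vspace{0.2cm}
A smooth map $X$ is called \emph{near the identity} if $|\nabla X-I|\leq\frac12$
in the operator norm. Such maps are bi-Lipschitz diffeomorphisms. They form a
convex set, which contains $\ell=\Pi_{y,r}X$. The norms $\|f\circ X\|_{y,r}$ and
$\|f\|_{x,r}$ are comparable when $|x-X(y)|\leq Cr$. Comparing $f\circ X$ with
$(\Pi_{X(y),r}f)\circ\ell$, and $f$ with $\Pi_{y,r}(f\circ X)\circ\ell^{-1}$,
gives
\begin{equation}
\begin{split}
\beta_{f\circ X}(y,r)&\leq C\beta_{f}(X(y),r)+C\Lip f\;\beta_{X}(y,r),\\
\beta_{f}(X(y),r)&\leq C\beta_{f\circ X}(y,r)+C\Lip f\;\beta_{X}(y,r).
\end{split}  \label{comp}
\end{equation}
The first comparison also gives
$\av{\nabla(f\circ X)}=\av{\nabla f}\av{\nabla X}$ for Lipschitz $f$ when $N(f)$
and $N(X)$ are finite. The image of a density $m$ under $X$ is
$X_{\#}m=(m/\det\nabla X)\circ X^{-1}$.

\section{The Gravitational Field of Displaced Matter}

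\subsection{The Poisson Equation}

The first lemma is a weighted estimate of a classical type \cite{McOw}.

\begin{lemma}[The Poisson equation modulo affine fields]\label{ell}
For every admissible $F$ there is an admissible gradient field $h$ with
$\dv h=\dv F$. It is unique up to $Sx+b$ with $S$ symmetric and trace-free. Every
admissible gradient field with $\dv h=\dv F+\mathrm{const}$ satisfies
$\beta_{h}(x,r)\leq C\|F\|_{x,r}$.
\end{lemma}

\begin{pf}
By scaling take $x=0$, $r=1$. Let $D_{0}=B(0,2)$ and
$D_{n}=\{2^{n}\leq|z|<2^{n+1}\}$ for $n\geq1$. Let $F_{n}$ be the part of $F$ in
$D_{n}$, and $f_{n}=\|F_{n}\|_{L^{2}}$. The operator $Q=\nabla\Delta^{-1}\dv$ is
an orthogonal projection in $L^{2}$, with kernel $\nabla^{2}\Gamma$ off the
diagonal. Put $h_{0}=QF_{0}$. For $n\geq1$ let $h_{n}$ be $QF_{n}$ minus its
first-order Taylor polynomial at the origin. That polynomial is free of curl and
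divergence, and is bounded by $C(1+2^{-n}|z|)2^{-3n/2}f_{n}$. For
$|z|\leq2^{n-1}$ Taylor's formula gives $|h_{n}|\leq C|z|^{2}2^{-7n/2}f_{n}$.
Hence
\[
\|h_{n}\|_{L^{2}(D_{m})}\leq Cf_{n}
\begin{cases}2^{7(m-n)/2},&m\leq n-2,\\ 2^{5(m-n)/2},&m\geq n-1.\end{cases}
\]
In both cases
$2^{-3m}\|h_{n}\|_{L^{2}(D_{m})}\leq C2^{-|m-n|/2}\,2^{-3n}f_{n}$. By Young's
inequality $h=\sum h_{n}$ satisfies $\|h\|_{0,1}\leq C\|F\|_{0,1}$. An admissible
field without curl and divergence is harmonic, and is $O(|z|^{3/2})$ by the mean
value property, so it is affine. A constant divergence is removed by subtracting
a multiple of $z$.
\end{pf}

\begin{lemma}[The displaced density]\label{push}
Let $X$ be near the identity, and let $k$ be admissible with $m=\dv k$ bounded.
For every $(y,r)$,
\begin{gather*}
X_{\#}m=\frac{\av{m}_{y,r}}{\det\av{\nabla X}_{y,r}}+\dv F,\\
\|F\|_{X(y),r}\leq C\sup|m|\,\beta_{X}(y,r)+C\beta_{k}(y,r).
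\end{gather*}
The same quantity bounds $\beta_{g}(X(y),r)$ for every admissible gradient field
with $\dv g=X_{\#}m+\mathrm{const}$.
\end{lemma}

\begin{pf}
Put $\ell=\Pi_{y,r}X$, $X_{\lambda}=\ell+\lambda(X-\ell)$ and
$k'=k-\Pi_{y,r}k$. Testing against a smooth function of compact support shows
\begin{align*}
X_{\#}m-\ell_{\#}m&=-\dv\int_{0}^{1}(X_{\lambda})_{\#}\big(m(X-\ell)\big)\,d\lambda,\\
\ell_{\#}m&=\av{m}_{y,r}/\det\nabla\ell+\dv\ell_{\#}\big((\nabla\ell)k'\big).
\end{align*}
Each $X_{\lambda}$ is near the identity and $|X_{\lambda}(y)-X(y)|\leq Cr$. A
change of variables gives the bound on $F$, and Lemma \ref{ell} gives the last
assertion.
\end{pf}

\subsection{The Dependence on the Displacement}

Put $|f|_{s}=\|\nabla f\|_{s}+N(f)$ and $[k]_{s}=\|\dv k\|_{s}+N(k)$. The
interior elliptic estimate for $h-\Pi_{x,1}h$ on $B(x,2)$ gives
\begin{equation}
\|\nabla h\|_{s}\leq C_{s}\big(\|\dv h\|_{s}+\|\operatorname{curl}h\|_{s}
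+N(h)+|\av{\nabla h}|\big).  \label{int}
\end{equation}
We also use the standard product and composition estimates. The norms
$\|\cdot\|_{s}$, $s\geq2$, are algebra norms, control the supremum and obey the
Moser inequalities. Composition with a map $\Phi$ near the identity, or with its
inverse, is bounded in $\|\cdot\|_{s}$ in terms of
$\|\nabla\Phi\|_{\max(3,s-1)}$.

\begin{lemma}[The gravitational acceleration of a configuration]\label{grav}
Let $\Phi$ be near the identity with $\Phi(0)=0$, let $k$ be smooth, and let
$|\Phi|_{3}+[k]_{3}\leq K$. There is exactly one admissible gradient field $g$
with $\dv g=\Phi_{\#}\dv k$, $g(0)=0$ and $\av{\nabla g}$ proportional to $I$.
The field $\G(\Phi,k)=g\circ\Phi$ is linear in $k$. For $s=2,3$ and
configurations of this kind,
\begin{align}
|\G(\Phi,k)|_{s}&\leq C(K)\,[k]_{s},  \label{Ga}\\
|\G(\Phi_{1},k_{1})-\G(\Phi_{0},k_{0})|_{s}&\leq
C(K)\big(|\Phi_{1}-\Phi_{0}|_{s}+[k_{1}-k_{0}]_{s}\big).  \label{Gb}
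\end{align}
For $s\geq4$, $|\G(\Phi,k)|_{s}\leq C_{s}(1+|\Phi|_{s}+[k]_{s})$, where $C_{s}$
depends only on the norms of order $s-1$.
\end{lemma}

\begin{pf}
Write $\mu=\Phi_{\#}\dv k$. Lemmas \ref{ell} and \ref{push} give a field $g$ with
$N(g)\leq C[k]_{2}$, and the normalization fixes its affine part. Then
$|\av{\nabla g}|\leq\sup|\mu|$. Now (\ref{int}), (\ref{comp}) and the product and
composition estimates give (\ref{Ga}) and the bound for $s\geq4$.

By linearity it remains to prove (\ref{Gb}) for $k_{1}=k_{0}$. Put
$\Phi_{\lambda}=\Phi_{0}+\lambda(\Phi_{1}-\Phi_{0})$ and
$V=(\Phi_{1}-\Phi_{0})\circ\Phi_{\lambda}^{-1}$. Then $V(0)=0$,
$|V|_{s}\leq C|\Phi_{1}-\Phi_{0}|_{s}$, and the density and the field belonging to
$\Phi_{\lambda}$ satisfy $\partial_{\lambda}\mu=-\dv(\mu V)$ and
$|g|_{3}\leq C$. Let $e$ be an admissible gradient field with
$\dv e=-\dv(\mu V)$, and put $h=e+(\nabla g)V$.

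Fix $(x,r)$ and write $A=\Pi_{x,r}V$, $V'=V-A$ and $g'=g-\Pi_{x,r}g$. The field
$\tilde e=e+\nabla(A\cdot g')$ is an admissible gradient. Since
$\Delta g'=\nabla\mu$, the terms $A\cdot\nabla\mu$ cancel in its divergence, and
\begin{gather*}
\dv\tilde e=\dv\big(-\mu V'+2(\nabla A)^{T}g'-(\dv A)g'\big)+\mathrm{const},\\
h=\tilde e-(\nabla A)^{T}g'+(\nabla g)V'+\av{\nabla g}_{x,r}A .
\end{gather*}
The last term is affine. Lemma \ref{ell} therefore gives
\[
\beta_{h}(x,r)\leq C\Lip g\;\beta_{V}(x,r)+C\Lip V\;\beta_{g}(x,r),
\]
so that $N(h)\leq C|V|_{2}$.

Next take $x=0$ in
$(\nabla g)V=(\nabla g)V'+(\nabla g')A+\av{\nabla g}_{0,r}A$. Integration by
parts against $\chi_{r}$ shows that the averaged gradient of this field is
\[
\av{\nabla g}_{0,r}\av{\nabla V}_{0,r}+O\big(\beta_{V}(0,r)+\Lip V\,\beta_{g}(0,r)\big).
\]
Hence $\av{\nabla e}=\av{\nabla h}-\av{\nabla g}\av{\nabla V}$ exists. Choose the
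affine part of $e$ so that $e(0)=0$ and $\av{\nabla e}$ is proportional to $I$.
Its trace is bounded by $\sup_{r}|\av{\dv(\mu V)}_{0,r}|\leq C\Lip V$. Thus
$|\av{\nabla h}|\leq C|V|_{2}$, and $\av{\nabla e}_{0,r}$ is bounded uniformly in
$\lambda$ and $r\geq1$. By dominated convergence,
$g|_{\lambda=0}+\int_{0}^{\lambda}e\,d\lambda'$ has all the properties which
characterize $g$ at $\lambda$. Consequently
\[
\G(\Phi_{1},k_0)-\G(\Phi_{0},k_0)=\int_{0}^{1}h\circ\Phi_{\lambda}\,d\lambda .
\]
Finally,
\[
\dv h=\tr(\nabla V\nabla g)-\mu\dv V,\qquad
\nabla h-(\nabla h)^{T}=\nabla g\nabla V-(\nabla g\nabla V)^{T}.
\]
So (\ref{int}) gives $|h|_{s}\leq C|V|_{s}$, and (\ref{comp}) and the composition
estimate give (\ref{Gb}).
\end{pf}

\section{The Initial Boundary Value Problem}

Let $X(t,y)$ be the position of the fluid particle which starts at $y$. The next
lemma uses neither the hypothesis nor a boundary condition.

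\begin{lemma}[The propagation of homogeneity]\label{prop}
For a regular solution and $r\geq1$, put
$B=\beta_{u_{0}}(y,r)+\beta_{g_{0}}(y,r)+1/r$. Then
\begin{equation}
\beta_{u}(X(t,y),r)+\beta_{g}(X(t,y),r)\leq CB\qquad(0\leq t\leq\tau), \label{pr1}
\end{equation}
and, for small $t$,
\begin{equation}
\beta_{X}(y,r)\leq C\big(t\beta_{u_{0}}(y,r)+t^{2}B\big).  \label{pr2}
\end{equation}
\end{lemma}

\begin{pf}
The map $X$ is near the identity for a time determined by $\sup|\nabla u|$. We
have $\mu=X_{\#}\dv(g_{0}+\Lambda y/3)$ and $\ddot X=-(g+w)\circ X$ with $w$
bounded. Lemma \ref{push} and (\ref{comp}) give
$\beta_{\ddot X}\leq C(\beta_{X}+\beta_{g_{0}}+1/r)$ at $(y,r)$. Gronwall's
inequality yields (\ref{pr2}) and $\beta_{\dot X}\leq CB$. Then (\ref{comp}) and
Lemma \ref{push} yield (\ref{pr1}). Finitely many such steps cover $[0,\tau]$.
\end{pf}

\begin{theorem}[The well-posedness of Newtonian cosmology]\label{main}
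Let $(u_{0},g_{0})$ be regular data satisfying (\ref{hyp}).

(a) For every regular solution with these data, $N(u)$ and $N(g)$ are bounded,
and $\av{E}(t)$ exists and is continuous.

(b) For every continuous $E_{\infty}(t)$ with $E_{\infty}(0)=\av{E}(0)$ there is a
regular solution satisfying (\ref{hs}) on an interval $[0,\tau]$. The time $\tau>0$
depends only on $\Lambda$, the equation of state, and bounds for $|u_{0}|_{3}$,
$|g_{0}|_{3}$, $\|\ln\mu_{0}\|_{3}$ and $|E_{\infty}|$.

(c) Two regular solutions with these data and the same $\av{E}(t)$ coincide.
\end{theorem}

\begin{pf}
Part (a) follows from (\ref{pr1}) and (\ref{slope}), which show that
$\av{E}_{X(t,0),2^{j}}$ converges uniformly in $t$.

\emph{Step 1. The free fall coordinates.} The velocity is unbounded, so we
subtract from it the velocity of a family of freely falling test particles. This
is analogous to the subtraction of a Burgers flow in \cite{Gras}. Given a regular
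solution satisfying (\ref{hs}), define $\Phi$ by $\ddot\Phi=-g(t,\Phi)$,
$\Phi(0,y)=y$, $\dot\Phi(0,y)=u_{0}(y)$. Then $\Phi(t,0)=0$, and $\Phi$ is near
the identity for small $t$. By (a), (\ref{comp}) and Gronwall's inequality, all
norms $|\dot\Phi|_{s}$ are bounded. Put
\[
Y=(\nabla\Phi)^{-1},\quad\eta=\ln\mu\circ\Phi,\quad v=u\circ\Phi-\dot\Phi,\quad
m=e^{\eta}\det\nabla\Phi .
\]
The fluid equations become
\begin{equation}
\begin{split}
\dot\eta+(Yv)\cdot\nabla\eta+\tr(\nabla v\,Y)&=-\tr(\nabla\dot\Phi\,Y),\\
\dot v+(Yv)\cdot\nabla v+c^{2}(\eta)Y^{T}\nabla\eta&=-\nabla\dot\Phi\,Yv,
\end{split}  \label{hypsys}
\end{equation}
with $\eta(0)=\ln\mu_{0}$ and $v(0)=0$. Integration of the second equation along
the fluid world lines shows that $v$ is bounded, and that $v=0$ for dust. By the
Piola identity the first equation reads $\dot m+\dv(mYv)=0$. Hence $m=\dv k$,
where
\begin{equation}
k=g_{0}+\tfrac13\Lambda y+Z,\qquad Z=-\int_{0}^{t}mYv\,dt' ,\qquad
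N(Z)\leq C\sup|Z| .  \label{k}
\end{equation}
By the uniqueness in Lemma \ref{grav},
\begin{equation}
\ddot\Phi=-\G(\Phi,k)-\big(E_{\infty}-\tfrac13\Lambda I\big)\Phi .  \label{Phi}
\end{equation}
Conversely, a solution of (\ref{hypsys})--(\ref{Phi}) with these initial values
and with all the norms bounded gives a regular solution of (\ref{nsp}) and
(\ref{hs}) through
\[
u=(\dot\Phi+v)\circ\Phi^{-1},\qquad\mu=e^{\eta}\circ\Phi^{-1},\qquad
g=-\ddot\Phi\circ\Phi^{-1}.
\]
At $t=0$ this $g$ equals $g_{0}$ because $E_{\infty}(0)=\av{E}(0)$.

\emph{Step 2. The fluid equations for a given $\Phi$.} If $c^{2}>0$, then
(\ref{hypsys}) is a hyperbolic system for $W=(\eta,v)$ with the symmetrizer
$\mathrm{diag}(c^{2},I)$. Its coefficients are smooth functions of $W$ and
$P=(Y,\nabla\dot\Phi)$. Let $P$ be continuous in $t$ in every norm
$\|\cdot\|_{s}$. We use the following standard facts on such systems
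\cite{Kato,Majd}. They follow from the energy and Moser estimates with the
weights $\exp(-\sqrt{1+|y-y_{0}|^{2}})$, uniformly in $y_{0}$. There is a unique
solution with all $\|W\|_{s}$ finite. Its time of existence and a bound for
$\|W\|_{3}$ depend only on the norms of order three of $W(0)$ and $P$. Moreover
\begin{equation}
\begin{split}
\|W(t)\|_{s}&\leq C_{s}+C_{s}\int_{0}^{t}\|P\|_{s}\,dt'\qquad(s\geq4),\\
\|\delta W(t)\|_{2}&\leq C\|\delta W(0)\|_{2}+C\int_{0}^{t}\|\delta P\|_{2}\,dt'.
\end{split}  \label{kato}
\end{equation}
Here $C_{s}$ depends on $W(0)$ and the norms of order $s-1$. The symbol $\delta$
denotes the difference of two solutions, and $C$ depends on their norms of order
three. For dust we put $v=0$ and $\eta=\ln(\mu_{0}/\det\nabla\Phi)$, and the same
bounds hold.

\emph{Step 3. The iteration.} Consider the maps $\Phi$ on $[0,\tau]$ with the
given initial values, with $\Phi(t,0)=0$ and
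$|\dot\Phi|_{3}\leq|u_{0}|_{3}+1$, and with $\dot\Phi$ continuous in $t$ in every
$|\cdot|_{s}$. For small $\tau$ they are near the identity. Step 2 and (\ref{k})
assign to each a field $k$ with $[k]_{3}\leq C$. Define $\tilde\Phi$ by
integrating the right-hand side of (\ref{Phi}) twice from the given initial
values. By Lemma \ref{grav}, $\tilde\Phi$ belongs to the same set if $\tau$ is
small. By (\ref{k}) and (\ref{kato}),
$[\delta k]_{2}\leq C\sup_{t}|\delta\dot\Phi|_{2}$. So (\ref{Gb}) gives
\begin{equation}
\sup_{t}|\delta\dot{\tilde\Phi}|_{2}\leq C\tau\sup_{t}|\delta\dot\Phi|_{2}.
\label{contr}
\end{equation}
Take $C\tau\leq\frac12$ and iterate from $\Phi^{0}=y+tu_{0}$. Let $s\geq4$ and
suppose that the iterates are bounded at order $s-1$. Lemma \ref{grav} and
(\ref{kato}) give
\[
|\dot\Phi^{n+1}(t)|_{s}\leq C_{s}+C_{s}\int_{0}^{t}\sup_{t''\leq t'}|\dot\Phi^{n}(t'')|_{s}\,dt' ,
\]
so they are bounded at order $s$ on the same interval. By interpolation they
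converge in every norm to a solution of (\ref{hypsys})--(\ref{Phi}). This
proves (b).

By Step 1, two solutions as in (c) give two fixed points of the same map. The
estimate (\ref{contr}), with a larger constant, shows that they agree for a short
time. The times up to which they agree form a closed set. By (a) the argument can
be repeated from any such time, after a change of the free fall frame. This
proves (c).
\end{pf}

The same estimates show that, on sets of data bounded at order three, $\dot\Phi$
and $W$ depend Lipschitz continuously at order two on $u_{0}$, $g_{0}$ and
$E_{\infty}$. Thus, locally in time, the regular evolutions of given data
correspond one to one to the choices of the five functions $E_{\infty}(t)$. No
smallness, symmetry or irrotationality has been assumed.

\section{The Evolution Equation for the Tidal Force Tensor}

\subsection{The Exact Closure}

By Newton's theorem the function $\zeta=\Gamma*(\chi_{1}-\chi_{2})$ has compact
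support. Put $\Psi=\nabla^{2}\zeta-\frac13(\Delta\zeta)I$ and
$\Psi^{(j)}(x)=8^{-j}\Psi(2^{-j}x)$ for all integers $j$. These kernels are even
and have integral zero. Moving the derivatives in
$(\chi_{2^{j}}-\chi_{2^{j+1}})*\nabla^{2}\phi$ gives, for every solution of the
Poisson equation,
\begin{equation}
\av{E}_{x,2^{j}}-\av{E}_{x,2^{j+1}}=(\Psi^{(j)}*\mu)(x).  \label{shell}
\end{equation}

\begin{theorem}[The exact closure of the kinematic system]\label{closure}
Let the data be as in Theorem \ref{main}, and let $E_{\infty}$ be continuously
differentiable with $E_{\infty}(0)=\av{E}(0)$. Complete the kinematic system by
\begin{equation}
\frac{dE}{dt}(x)=\dot E_{\infty}+\sum_{j=-\infty}^{\infty}\int
\big(u(x)-u(y)\big)\cdot\nabla\Psi^{(j)}(x-y)\,\mu(y)\,d^{3}y .  \label{exact}
\end{equation}
For every regular solution the series converges absolutely. The completed system
has exactly one regular solution, namely that of Theorem \ref{main}.
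\end{theorem}

\begin{pf}
Consider any regular solution of the kinematic system with these data. By
(\ref{shell}), $E-\av{E}=\sum_{j}\Psi^{(j)}*\mu$. By conservation of mass, the
material derivative of the $j$th term is the $j$th integral $T_{j}$ in
(\ref{exact}). For every affine field $a$, integration by parts gives
\begin{equation}
\int a(y)\cdot\nabla\Psi^{(j)}(x-y)\,d^{3}y=0.  \label{cancel}
\end{equation}
For $j<0$, expand $u$ and $\mu$ about $x$. The leading term vanishes by
(\ref{cancel}), and $|T_{j}|\leq C2^{j}$. For $r=2^{j}\geq1$ write
\[
u(x)-u(y)=a(y)-(u-\Pi_{x,r}u)(y),\qquad
\mu=\av{\mu}_{x,r}+\dv(g-\Pi_{x,r}g).
\]
Here $a$ is affine, $|\nabla a|\leq C$, and $|a|\leq Cr$ on the support of the
kernel. The term with $u-\Pi_{x,r}u$ is $O(\beta_{u})$. The product of $a$ with
$\av{\mu}_{x,r}$ contributes nothing by (\ref{cancel}). The remaining term is
$O(\beta_{g})$ after an integration by parts. By (\ref{pr1}), $\sum|T_{j}|$
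converges uniformly along each world line. Hence
$d(E-\av{E})/dt=\sum T_{j}$, and (\ref{exact}) is equivalent to (\ref{hs}).
Theorem \ref{main} completes the proof.
\end{pf}

\subsection{The Local Closures}

That the evolution of $E$ is nonlocal was found in \cite{BH,KP}. The closure
adopted in \cite{Zala} is local, and the space of its solutions is described
there as larger than that of (\ref{nsp}). By Section 2 it is a subset. The
following statement shows that the subset is proper, whatever boundary condition
is used.

\begin{theorem}[The failure of local closures]
Suppose that a law determines $dE/dt$ at each point from the values of
$u,g,\mu$ within a fixed distance of that point, and that it is obeyed by the
Friedmann universe with data $u_{0}=Hx$, $\mu_{0}=\bar\mu$, $E=0$. Let
$\psi\in C_{c}^{\infty}$ satisfy $\int(\psi_{,1}^{2}-\psi_{,2}^{2})\neq0$, and let
$\epsilon\neq0$ be small. Then no smooth solution of (\ref{nsp}) on $E^{3}$ with
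\[
u_{0}=Hx+\epsilon\nabla\psi,\qquad
g_{0}=\tfrac13(\bar\mu-\Lambda)x+\epsilon\nabla\psi
\]
obeys the law at $t=0$.
\end{theorem}

\begin{pf}
Otherwise $E_{,t}=0$ and $\mu_{,t}=-3H\bar\mu$ outside a ball at $t=0$. There
$\phi_{,t}+\frac12H\bar\mu|x|^{2}$ is affine. So its Laplacian
$-\dv(\mu_{0}u_{0}-H\bar\mu x)$ is that of a function of compact support, and is
orthogonal to the harmonic polynomial $q=x_{1}^{2}-x_{2}^{2}$. But
\[
\int\nabla q\cdot\big(\epsilon\bar\mu\nabla\psi+\epsilon Hx\Delta\psi
+\epsilon^{2}\Delta\psi\nabla\psi\big)
=-2\epsilon^{2}\int(\psi_{,1}^{2}-\psi_{,2}^{2})\neq0,
\]
since the first two terms integrate to zero.
\end{pf}

\subsection{The Averaged Equations}

The absence of backreaction is known for periodic universes \cite{BRR,BE}. It
extends to the present class.

\begin{corollary}[The averaged Navier-Stokes-Poisson equations]
For the solutions of Theorem \ref{main}, the means $\bar M=\av{\nabla u}$ and
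$\bar\mu=\av{\mu}$ obey the equations of a homogeneous universe,
\[
\dot{\bar M}+\bar M^{2}+E_{\infty}+\tfrac13(\bar\mu-\Lambda)I=0,\qquad
\dot{\bar\mu}+\bar\mu\tr\bar M=0 .
\]
If $E_{\infty}=0$ and $\bar M(0)$ is isotropic, they reduce to the Friedmann
equation.
\end{corollary}

\begin{pf}
It suffices to consider an interval on which $X$ is near the identity. Put
$\bar X=\av{\nabla X}$. Means commute with time integrals by bounded convergence,
and the bounded field $w\circ X$ has mean gradient zero. Therefore
$\dot{\bar X}=\bar M\bar X$ and $\ddot{\bar X}=-\av{\nabla g}\bar X$. Letting
$r\to\infty$ in Lemma \ref{push} gives $\bar\mu=\bar\mu(0)/\det\bar X$. The two
equations follow.
\end{pf}

\section{The Sharpness of the Homogeneity Hypothesis}

One might hope that regular data with $E\to0$ and $\mu\to\bar\mu$ at infinity
always have a regular evolution. They do not. The mechanism is an accumulation of
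tidal forces over many scales. It is a large-scale counterpart of the
ill-posedness in $L^{\infty}$ found at small scales in \cite{EM}.

Let $A$ be a constant matrix with nonzero shear, that is, with a nonzero symmetric
trace-free part $\sigma$. Put $L=A_{ab}\Gamma_{,12ab}=\sigma_{ab}\Gamma_{,12ab}$
for $x\neq0$. This function is homogeneous of degree $-5$. It is not identically
zero, because $\sigma_{ab}q_{a}q_{b}q_{1}q_{2}/|q|^{2}$ is not a polynomial. Let
$\psi=\vartheta(|x|)L(x)$, where $\vartheta\geq0$ is smooth, nonzero and
supported in $(1,2)$. For numbers $0\leq b_{j}\leq1$ and a small $\epsilon>0$ take
\begin{equation}
u_{0}=Ax,\qquad\phi_{0}=\tfrac16(\bar\mu-\Lambda)|x|^{2}
+\epsilon\sum_{j\geq0}b_{j}4^{j}\psi(2^{-j}x),\qquad\bar\mu>0 .  \label{data}
\end{equation}
These data are regular, and they describe disjoint concentric shells. If
$b_{j}\to0$, then $E\to0$ and $\mu_{0}\to\bar\mu$ at infinity.

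\begin{theorem}[The threshold of existence]\label{sharp}
For every equation of state of Section 2 and every $\Lambda$, the data
(\ref{data}) have a regular solution on some time interval if and only if
$\sum b_{j}<\infty$.
\end{theorem}

\begin{pf}
By (\ref{bump}),
\begin{equation}
\beta_{g_{0}}(x,2^{j})\leq C\sum_{i\geq0}2^{-|i-j|/2}b_{i}.  \label{env}
\end{equation}
So Theorem \ref{main} applies if $\sum b_{j}<\infty$.

Conversely, suppose that a regular solution exists. Put $s_{n}=\sum_{j<n}b_{j}$,
$\nu=\mu_{0}-\bar\mu$ and $\hat X(y)=X(t,y)-X(t,0)$. By (\ref{shell}),
\[
S_{n}(t)=\sum_{j=0}^{n-1}\int\Psi_{12}^{(j)}(\hat X(y))\,\mu_{0}(y)\,d^{3}y
\]
is a difference of two averages of $E_{12}$. It is therefore bounded uniformly in
$n$ and $t$.

Since $\nabla\ddot X$ is bounded, $\nabla X=I+tA+O(t^{2})$. Let $r=2^{j}$ and
$\ell=\Pi_{0,r}\hat X$. For small $t$ all integrands below are supported in
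$|y|\leq Cr$, and there $\ell(y)=y+tAy+O(t^{2}r)$. Replacing $\hat X$ by $\ell$
changes the $j$th integral by at most $C\beta_{X}(0,r)$. By (\ref{pr2}) this is at
most $Ct^{2}(\beta_{g_{0}}(0,r)+1/r)$. After the replacement the constant
$\bar\mu$ contributes nothing, since $\ell$ is affine and $\int\Psi=0$. Taylor's
formula gives
\[
\int\nu\,\Psi_{12}^{(j)}\circ\ell
=\int\nu\,\big(\Psi_{12}^{(j)}+tAy\cdot\nabla\Psi_{12}^{(j)}\big)
+O\Big(t^{2}r^{-3}\int_{|y|\leq Cr}|\nu|\Big).
\]
The last error is at most $Ct^{2}\sum_{i\leq j+C}8^{i-j}b_{i}$. Summing over
$j<n$ and using (\ref{env}), we obtain
\[
S_{n}(t)=S_{n}(0)+t\int\nu\,Ay\cdot\nabla K_{n}+O\big(t^{2}(1+s_{n})\big),
\qquad K_{n}=\big(\Gamma*(\chi_{1}-\chi_{2^{n}})\big)_{,12}.
\]

By Newton's theorem $K_{n}=\Gamma_{,12}$ for $1\leq|y|\leq2^{n-1}$, and $K_{n}=0$
for $|y|\geq2^{n}$. In the first region $\Delta(Ay\cdot\nabla K_{n})=2L$. Now
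$\nu=\epsilon\sum b_{j}\Delta\big(4^{j}\psi(2^{-j}y)\big)$. After integration by
parts and scaling, each shell with $j\leq n-2$ contributes $\epsilon b_{j}c_{0}$
to the integral, where $c_{0}=2\int\vartheta L^{2}>0$. The shell $j=n-1$
contributes $O(1)$, and the others nothing. Hence
\[
S_{n}(t)-S_{n}(0)\geq(\epsilon c_{0}t-Ct^{2})\,s_{n}-C .
\]
For a fixed small $t>0$ this forces $s_{n}$ to be bounded.
\end{pf}

No boundary condition was imposed in the second part of the proof. Taking
$b_{j}=1/(j+1)$ shows that the sum in (\ref{hyp}) cannot be replaced by a sum of
any power greater than one. The amplitude $\epsilon$ and the shear $\sigma$ may be
arbitrarily small. The theorem does not assert that (\ref{hyp}) is necessary for
each individual set of data.

\section{The Ever-Expanding Newtonian Universes}

Let $R(t)$, with $R(0)=1$ and $H=\dot R/R\geq0$, be a Friedmann scale factor,
\[
\ddot R=-\frac{\bar\mu_{0}}{3R^{2}}+\frac{\Lambda}{3}R,\qquad\bar\mu_{0}>0 .
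\]
Assume either that $\Lambda>0$ and $R\to\infty$, or that $\Lambda=0$ and $\dot R$
has a positive limit. Let the fluid be dust or a polytrope $p\propto\rho^{\gamma}$
with $1\leq\gamma\leq5/3$, and with $\gamma>1$ if $\Lambda=0$. The sound speed of
the background is $\bar c\propto R^{-3(\gamma-1)/2}$, or $\bar c=0$ for dust. The
scale factor grows exponentially in the first case and linearly in the second.
Hence
\[
\kappa(t)=\frac{\bar c}{R}+\frac{1}{R^{2}}\Big(1+\int_{0}^{t}\frac{dt'}{R}\Big)
\]
is integrable on $[0,\infty)$, and $\kappa/H\to0$.

\begin{theorem}[The future stability of infinite universes]\label{global}
There is $\epsilon_{0}>0$ with the following property. Let
$u_{0}=H(0)x+u'$ and $g_{0}=\frac13(\bar\mu_{0}-\Lambda)x+g'$ be regular data with
$\av{E}(0)=0$ and $|u'|_{3}+|g'|_{3}\leq\epsilon\leq\epsilon_{0}$. Then the
solution with $E_{\infty}=0$ exists for all $t\geq0$ and is regular on bounded
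intervals. Uniformly in space and time,
\[
|\nabla u-HI|\leq C\epsilon\kappa,\qquad
|\ln(R^{3}\mu/\bar\mu_{0})|+R^{3}|E|\leq C\epsilon .
\]
\end{theorem}

\begin{pf}
Use the variables of Section 5, rescaled as follows:
\[
\Phi=R\xi,\qquad\hat Y=(\nabla\xi)^{-1},\qquad
\hat\eta=\ln(R^{3}\mu\circ\Phi/\bar\mu_{0}),\qquad v=\bar cz,
\]
with $z=0$ for dust. Then $m=\bar\mu_{0}e^{\hat\eta}\det\nabla\xi$ and
$\dot Z=-(\bar c/R)m\hat Yz$. While $\xi$ is near the identity, scaling of the
Poisson equation gives $g\circ\Phi=R^{-2}\G(\xi,k)-\frac13\Lambda\Phi$. The
equations become
\begin{gather*}
\big(R^{2}\dot\xi\,\big)^{\textstyle\cdot}=-R^{-1}\big(\G(\xi,k)-\tfrac13\bar\mu_{0}\xi\big),
\qquad\dot\xi(0)=u',\\
\dot{\hat\eta}+\frac{\bar c}{R}\big((\hat Yz)\cdot\nabla\hat\eta+\tr(\nabla z\,\hat Y)\big)
=-\tr(\nabla\dot\xi\,\hat Y),\\
\dot z+\frac{\bar c}{R}\big((\hat Yz)\cdot\nabla z
+e^{(\gamma-1)\hat\eta}\hat Y^{T}\nabla\hat\eta\big)
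=-\frac{5-3\gamma}{2}Hz-\nabla\dot\xi\,\hat Yz .
\end{gather*}
Let $\mathcal{E}(t)$ be the supremum over $[0,t]$ of
$|\xi-y|_{3}+\|(\hat\eta,z)\|_{3}+\sup|Z|$. Suppose that it is at most a small
fixed number $\delta_{0}$, so that $\xi$ is near the identity. The background has
$\xi=y$ and $k=\G=\frac13\bar\mu_{0}y$. So (\ref{Gb}) with $s=3$ gives
\[
|\G(\xi,k)-\tfrac13\bar\mu_{0}\xi|_{3}\leq C(\epsilon+\mathcal{E}),\qquad
|\dot\xi|_{3}\leq C\kappa\,(\epsilon+\mathcal{E}).
\]

Apply the weighted energy estimate of order three to $(\hat\eta,z)$, with the
symmetrizer $\mathrm{diag}(e^{(\gamma-1)\hat\eta},I)$. The term with $H$ has the
dissipative sign because $\gamma\leq5/3$. Every other term, including the time
derivative of the symmetrizer, contains the factor $\bar c/R$ or
$\nabla\dot\xi$. Together with the equations for $\xi$ and $Z$ this gives
\[
\mathcal{E}(t)^{2}\leq C\epsilon^{2}+C\int_{0}^{t}\kappa\,(\epsilon^{2}+\mathcal{E}^{2})\,dt'.
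\]
Since $\kappa$ is integrable, $\mathcal{E}\leq C\epsilon$ with $C$ independent of
$t$. For small $\epsilon_{0}$ this is less than $\delta_{0}/2$. By continuity the
bound holds as long as the solution exists.

The estimates for $s\geq4$ in Lemma \ref{grav} and (\ref{kato}) are linear in the
highest norms. They keep all norms finite on bounded intervals, so Theorem
\ref{main} continues the solution indefinitely. The stated bounds follow from
\[
\nabla u\circ\Phi=HI+\big(\nabla\dot\xi+(\bar c/R)\nabla z\big)\hat Y,\qquad
\nabla g\circ\Phi=R^{-3}\nabla\G\,\hat Y-\tfrac13\Lambda I,
\]
and the bound on $\mathcal{E}$.
\end{pf}

Theorem \ref{global} carries the Newtonian no-hair theorem of \cite{BRR} from the
torus to non-decaying perturbations on $E^{3}$. It also covers the open universes
with $\Lambda=0$, whose stability for collisionless periodic matter is due to Rein
\cite{Rein}. It does not cover the polytropes with $\gamma>5/3$, which \cite{BRR}
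allows in the periodic case, or the Einstein-de Sitter universe, for which
$\kappa$ is not integrable.

\end{document}
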